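# Line-of-Sight MIMO Capacity Under Aperture Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the capacity of a line-of-sight multiantenna link over all placements of the antennas on two given apertures, with exact spherical phases and many spatial degrees of freedom. For convex apertures, the capacity is determined to within log₂3 bits per stream at every SNR and every antenna density, and exactly for parallelograms and centrally symmetric hexagons. When the apertures are the bottleneck, a sharp threshold appears. Their capacity is attained if and only if the number of antennas per degree of freedom at each end is at least the reciprocal of the lattice packing density of the *opposite* aperture. Circular apertures thus need $2\sqrt3/\pi$ antennas per degree of freedom, and no irregular placement needs fewer. Finally, among all shapes, convex or not, that attain capacity with one antenna per degree of freedom, the regular hexagon fits in the smallest circle.

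## I. Introduction

At millimeter and sub-terahertz wavelengths, arrays of moderate size can resolve one another, and a line-of-sight (LOS) link can carry many streams. The channel matrix is then set by the antenna positions, which become part of the capacity problem.

Spacings that make the channel orthogonal have long been known [1], [2]. Do, Lee, and Lozano [3] bounded the capacity over all placements and showed that uniform linear arrays with an SNR-dependent spacing reach the bound asymptotically. Their formulation lets an array be as long as needed, and they singled out more compact geometries for further study. Subsequent designs optimize within the family of uniform rectangular arrays (URAs) [4], [5].

In practice the space available is fixed. The degrees of freedom (DOF) and the capacity of two continuous apertures are well understood [6]–[8]. So is the best *lattice* on which to sample a field [9], [10]. These results do not say how many discrete antennas are needed to obtain that capacity, nor whether irregular positions, such as movable antennas allow [11], can reduce the number.

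The closest mathematical work concerns one infinite sampling set facing a continuous band. A convex planar band admits isometric sampling without redundancy only if it tiles [12], and likewise in every dimension [13]. Huang [14], [15] bounds the redundancy by linear programming, detects it with a determinant, and asks how it compares with the packing density of a convex band. A related program appears in [16]. For the disk, these programs and the computer-assisted certificate of [17] give the constant $2\sqrt3/\pi$ in that one-sided setting.

This paper treats the link itself, with finite arrays at both ends, and does not use such certificates. The contributions are as follows.

- The bound of [3] is extended to arbitrary apertures.
- For convex apertures, thinned lattices come within a constant per stream of the bound for all parameters, and meet it over an explicit range.
- In the aperture-limited regime, that range cannot be enlarged by any placement.
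- The smallest diameter of a capacity-achieving link with one antenna per DOF is found, over all aperture shapes.

Section II gives the model and Section III describes lattice arrays. Sections IV and V present the upper and lower bounds. Section VI establishes the antenna threshold, Section VII treats the diameter, and Section VIII concludes. Proofs are in the appendices.

## II. Channel Model and Capacity

We write $e(t)=e^{j2\pi t}$ and $|S|$ for area. Logarithms are natural unless marked.

An *aperture* is a compact set $\Omega\subset\mathbb R^2$ of positive area whose boundary has zero area. Fix apertures $\Omega_{\rm t},\Omega_{\rm r}$ and smooth functions $f_{\rm t},f_{\rm r}$ on $\mathbb R^2$, which allow for tilted or curved surfaces. The $N_{\rm t}$ transmit and $N_{\rm r}$ receive antennas are at

$$a\,(x_m,f_{\rm t}(x_m)),\qquad a\,(y_n,f_{\rm r}(y_n))+(0,0,D),$$

with arbitrary $x_m\in\Omega_{\rm t}$ and $y_n\in\Omega_{\rm r}$. Here $a$ is the physical scale and $D$ the range. As in [3], mutual coupling is ignored and the normalized channel $\mathbf H$ has entries $e(-D_{n,m}/\lambda)$, where $D_{n,m}$ is the exact distance and $\lambda$ the wavelength.

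Put $\epsilon=a/D$ and $F=a^2/(\lambda D)$. Expand the distance in $\epsilon$ and remove the phases that depend on only one end, since they do not affect the singular values. This leaves, exactly,

$$h_{n,m}=e\big(F\phi(x_m,y_n)\big),\qquad \phi(x,y)=x\cdot y+\epsilon R_\epsilon(x,y). \tag{1}$$

Every derivative of $R_\epsilon$ is bounded on compact sets, uniformly for small $\epsilon$. We do not assume that $F\epsilon$ is small.

The capacity is

$$C(\mathsf{SNR})=\max_{\{x_m\},\{y_n\}}\ \max_{p_i\ge0,\ \sum p_i=\mathsf{SNR}}\ \sum_i\log\big(1+p_i\sigma_i^2(\mathbf H)\big).$$

The number of DOF is the product of the physical projected areas divided by $(\lambda D)^2$, namely

$$\Delta=F^2|\Omega_{\rm t}||\Omega_{\rm r}|.$$

All limits are taken at fixed $\mathsf{SNR}>0$ with

$$F\to\infty,\quad\epsilon\to0,\quad N_{\rm t}/\Delta\to\kappa_{\rm t},\quad N_{\rm r}/\Delta\to\kappa_{\rm r},$$

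where $\kappa_{\rm t},\kappa_{\rm r}\in(0,\infty)$ are the numbers of antennas per DOF.

Let $\mathbf M=\mathbf H^{\rm T}\overline{\mathbf H}/(N_{\rm t}N_{\rm r})$. Its eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ add up to one. Its *excess* is

$$\operatorname{ex}(\mathbf M)=\sum_i(\lambda_i-1/\Delta)^+ .$$

As a function of a Hermitian matrix, the excess is convex, unitarily invariant, and 1-Lipschitz in trace norm.

## III. Array Structures

For a symmetric convex body $K$, let $d(K)$ be the least determinant of a lattice with no nonzero point in the interior of $K$. The lattice packing density of a convex aperture is

$$\delta(\Omega)=|\Omega|/d(\Omega-\Omega).$$

It equals $1$ exactly for parallelograms and centrally symmetric hexagons, and $\pi/(2\sqrt3)$ for ellipses. Its minimum is $2/3$, attained by triangles [18]. We abbreviate $\delta_{\rm t}=\delta(\Omega_{\rm t})$ and $\delta_{\rm r}=\delta(\Omega_{\rm r})$.

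Following the sampling rule of [9], choose a lattice $\Lambda_{\rm t}$ whose dual $\Lambda_{\rm t}^*$ has no nonzero point in the interior of $\Omega_{\rm r}-\Omega_{\rm r}$. Place the transmit antennas at $\Omega_{\rm t}\cap F^{-1}\Lambda_{\rm t}$. Then $\kappa_{\rm t}=\det\Lambda_{\rm t}^*/|\Omega_{\rm r}|$, which can take any value from $1/\delta_{\rm r}$ upward. Build the receive array in the same way, with the roles exchanged.

**Lemma 1.** *For these arrays on convex apertures,*

$$\sum_{i\le\Delta}|\lambda_i-1/\Delta|+\sum_{i>\Delta}\lambda_i\to0.$$

Eigenvalue lists are padded with zeros when needed. The proof is in Appendix B.

## IV. Capacity Upper Bound

Let $c\approx3.92$ be the positive root of $\log(1+c)=2c/(1+c)$, the constant found in [3]. Define

$$\rho=\min\Big\{1,\ \kappa_{\rm t},\ \kappa_{\rm r},\ \sqrt{\kappa_{\rm t}\kappa_{\rm r}\mathsf{SNR}/c}\Big\},\qquad s=\frac{\kappa_{\rm t}\kappa_{\rm r}\mathsf{SNR}}{\rho^2}\ge c .$$

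These are the number of streams per DOF and the SNR per stream.

**Theorem 1.** *For any two apertures,*

$$\limsup C(\mathsf{SNR})/\Delta\le\rho\log(1+s). \tag{2}$$

*If $\rho=1$, any sequence of placements that attains the bound has $\operatorname{ex}(\mathbf M)\to0$.*

The proof is in Appendix A. Removing the entry $1$ from the minimum gives the bound of [3]. We call the link *aperture-limited* when $\rho=1$. In that case $\Delta\log(1+s)$ is, to leading order, the capacity of continuous apertures with the same total gain.

## V. Capacity Lower Bound

When there are too few antennas to fill the lattices of Section III, we keep the lattices and leave some sites empty. Let

$$\psi(x)=(1-x)^{(1-x)/x},$$

which increases from $\psi(0^+)=e^{-1}$ to $\psi(1)=1$, and set

$$g_{\rm t}=\frac{\psi(\min\{\delta_{\rm r},\rho/\kappa_{\rm t}\})}{\psi(\rho/\kappa_{\rm t})},\qquad g_{\rm r}=\frac{\psi(\min\{\delta_{\rm t},\rho/\kappa_{\rm r}\})}{\psi(\rho/\kappa_{\rm r})}.$$

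**Theorem 2.** *For convex apertures,*

$$\liminf C(\mathsf{SNR})/\Delta\ge\rho\log(1+g_{\rm t}g_{\rm r}s).$$

The proof is in Appendix B. The two bounds coincide whenever $\kappa_{\rm t}\ge\rho/\delta_{\rm r}$ and $\kappa_{\rm r}\ge\rho/\delta_{\rm t}$. For parallelograms and centrally symmetric hexagons this is always so.

In general $g_{\rm t}g_{\rm r}\ge\psi(2/3)^2=1/3$, so the bounds differ by at most $\log_23$ bits per stream. For two disks, using only the inscribed regular hexagons shows that (2) is also attained whenever $\rho\le27/(4\pi^2)\approx0.684$.

## VI. Optimum Number of Antennas

The loss in Theorem 2 might seem to be a defect of lattices. The main result is that, on an aperture-limited link with too few antennas to fill them, every placement incurs a loss.

**Theorem 3.** *Let the apertures be convex and $\rho=1$. Then $C(\mathsf{SNR})/\Delta\to\log(1+s)$ if*

$$\kappa_{\rm t}\ge1/\delta_{\rm r}\quad\text{and}\quad\kappa_{\rm r}\ge1/\delta_{\rm t}. \tag{3}$$

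*If either inequality fails, then $\limsup C(\mathsf{SNR})/\Delta<\log(1+s)$.*

Sufficiency follows from Theorem 2. Necessity is proved in Appendices C and D. The idea is that attaining the bound makes small regions of the receive aperture correspond to orthogonal subspaces of transmit signals. The dimensions of these subspaces obey a packing inequality, although their projections need not commute. This parallels the theorem of Rogers and Fejes Tóth that translates of a convex planar set pack no better than in a lattice [19].

Below the threshold, the loss is a fixed fraction of the bound. The count at each end is set by the shape at the other end. Table I gives the values.

**Table I.** Threshold, and largest gap between Theorems 1 and 2, with the same shape at both ends.

| Shape | Antennas per DOF | Gap (bits per stream) |
|---|---|---|
| Parallelogram, symmetric hexagon | $1$ | $0$ |
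| Disk, ellipse | $2\sqrt3/\pi\approx1.103$ | $<0.71$ |
| Triangle | $3/2$ | $<1.59$ |

## VII. Minimum-Diameter Arrays

Consider $N$ antennas at each end and $N$ equally strong streams. By Theorem 1 this requires $\Delta\ge N(1-o(1))$, so a link with $\kappa_{\rm t}=\kappa_{\rm r}=1$ uses the least possible product of areas. We now ask how small a circular housing can hold such a link. The apertures may be nonconvex, perforated, or disconnected.

**Theorem 4.** *Let the apertures be arbitrary, $\kappa_{\rm t}=\kappa_{\rm r}=1$, and $\mathsf{SNR}\ge c$. If equality holds in (2), then each aperture fills at most a fraction $3\sqrt3/(2\pi)$ of any disk containing it. Hence the physical diameters $L_{\rm t},L_{\rm r}$ of such disks satisfy*

$$L_{\rm t}L_{\rm r}\ge\frac{8}{3\sqrt3}\,\lambda D\sqrt\Delta .$$

*Regular hexagons attain equality.*

The proof is in Appendix E. The fraction is the reciprocal of Kershner's density for covering the plane by disks [20].

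Square Rayleigh-spaced URAs, the most compact rectangular choice [5], have $L_{\rm t}L_{\rm r}=2\lambda D\sqrt\Delta$. In the same two housings, hexagonal arrays carry $27/16$ times as many equally strong streams.

## VIII. Conclusion

With the apertures fixed, their areas set the number of DOF, and their shapes set the number of antennas needed to use those DOF without loss. For convex shapes this number is given exactly by a packing density. The smallest diameter at one antenna per DOF is given by a covering density.

Several questions remain open. Where the bounds of Theorems 1 and 2 differ, the exact capacity is in general unknown. Theorem 4 assumes $N\sim\Delta$, so it does not exclude smaller housings for arrays that use only part of the DOF of their own apertures. Arrays that fill a volume, and mutual coupling, are outside the model.

## Appendix A

Throughout the appendices, $\eta>0$ is a small constant that is sent to zero after the main limit.

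Divide the $x$ plane into square cells $B$ of side $F^{-2/3}$ with centers $x_B$. Put $\ell=F^{1/3}$. For $x_m\in B$, let $z_m=F(x_m-x_B)\in[-\ell/2,\ell/2]^2$. By (1),

$$F\phi(x_m,y)=F\phi(x_B,y)+z_m\cdot\xi_B(y)+O(F^{-1/3}), \tag{4}$$

where $\xi_B(y)=\nabla_x\phi(x_B,y)=y+O(\epsilon)$. The next lemma is a version of Landau's count [6] that is uniform over placements.

**Lemma 2.** *The following hold for $F$ large and $\epsilon$ small.*

*(a) For compact $S$, the functions $z\mapsto e(z\cdot\xi)$, $\xi\in S$, are uniformly within $\eta$ on $[-\ell/2,\ell/2]^2$ of a space of dimension at most $\ell^2(|S|+\eta)$.*

*(b) For compact $S_{\rm t},S_{\rm r}$, the submatrix of $\mathbf H$ with $x_m\in S_{\rm t}$ and $y_n\in S_{\rm r}$ is entrywise within $\eta$ of a matrix of rank at most $F^2(|S_{\rm t}||S_{\rm r}|+\eta)$.*

*Proof.* Take $b>1$ and a smooth $\chi$ that equals $1$ on $[-\frac12,\frac12]^2$ and is supported in $(-\frac b2,\frac b2)^2$. On the square of side $b\ell$,

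$$\chi(z/\ell)\,e(z\cdot\xi)=b^{-2}\sum_{k\in\mathbb Z^2}\hat\chi(k/b-\ell\xi)\,e\big(k\cdot z/(b\ell)\big).$$

Keep the $k$ for which $k/b$ is within a fixed large distance of $\ell S$. The discarded terms total at most $\eta$, and at most $b^2\ell^2(|S|+o(1))$ terms remain. Taking $b$ near $1$ proves (a).

The set $S_{\rm t}$ meets $F^{4/3}(|S_{\rm t}|+o(1))$ cells. In each one, use (4) and apply (a), with a smaller $\eta$, to a small closed neighborhood of $S_{\rm r}$. Adding the ranks proves (b). ∎

In particular, every placement satisfies

$$\sum_{i>(1+\eta)\Delta}\lambda_i\le\eta^2. \tag{5}$$

*Proof of Theorem 1.* Put $\beta=s/(1+s)$ and $\alpha=\log(1+s)-2\beta$. Then $\alpha\ge0$, with equality exactly when $s=c$. We claim that, for $u,v\ge0$,

$$J(u,v)=\alpha+\beta(u+v)-\log(1+suv)\ge0 .$$

As in [3], bound $uv$ by $w^2$, where $w=(u+v)/2$. The function $\log(1+sw^2)$ is convex up to $s^{-1/2}<1$ and strictly concave afterward. Its tangent at $w=1$ is $\alpha+2\beta w$, which is nonnegative at $0$ and therefore lies above it everywhere. This proves the claim. It also shows that $J$ vanishes only at $(1,1)$ and possibly $(0,0)$.

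Let $u_i=\rho\Delta\lambda_i$ and $v_i=\rho\Delta p_i/\mathsf{SNR}$. Each sequence adds up to $\rho\Delta$, and the rate is $\sum_i\log(1+(s+o(1))u_iv_i)$. Let $k=\min\{N_{\rm t},N_{\rm r},\lfloor(1+\eta)\Delta\rfloor\}$.

By $\log(1+x)\le\sqrt x$, Cauchy–Schwarz, and (5), the terms with $i>k$ contribute $O(\eta)\Delta$. If $\alpha>0$, then $\rho=\min\{1,\kappa_{\rm t},\kappa_{\rm r}\}$. So in every case $\alpha k\le\alpha(\rho+\eta)\Delta+o(\Delta)$, and the rate is at most

$$\rho\Delta\log(1+s)-\sum_{i\le k}J(u_i,v_i)+O(\eta)\Delta+o(\Delta).$$

This proves (2).

Suppose that $\rho=1$ and the bound is attained. Then $\sum_{i\le k}J(u_i,v_i)\le O(\eta)\Delta+o(\Delta)$. The function $J$ is positive for $u>1$ and grows linearly at infinity. So for each $\gamma>0$ there is a constant $C_\gamma$ with $(u-1)^+\le\gamma+C_\gamma J(u,v)$. Together with (5), this gives

$$\limsup\operatorname{ex}(\mathbf M)\le2\gamma+C_\gamma O(\eta)+\eta^2.$$

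Let $\eta\to0$ and then $\gamma\to0$. ∎

## Appendix B

*Proof of Lemma 1.* Write $d_{\rm t}=\det\Lambda_{\rm t}^*$ and $d_{\rm r}=\det\Lambda_{\rm r}^*$, so that $N_{\rm t}N_{\rm r}\sim F^2d_{\rm t}d_{\rm r}\Delta$. Take a compact convex $S\subset\operatorname{int}\Omega_{\rm t}$ and a smooth function $0\le\omega\le1$ supported in $\operatorname{int}\Omega_{\rm r}$.

Set to zero the columns of $\mathbf H$ with $x_m\notin S$, and multiply row $n$ by $\sqrt{\omega(y_n)}$. If $S$ and $\{\omega=1\}$ nearly fill the apertures, the resulting $\mathbf M'$ is within $\eta$ of $\mathbf M$ in trace norm. For $x_m,x_{m'}\in S$, Poisson summation gives

$$M'_{m,m'}=\frac{F^2d_{\rm r}}{N_{\rm t}N_{\rm r}}\sum_{l\in\Lambda_{\rm r}^*}\int\omega(y)\,e\big(F[\phi(x_m,y)-\phi(x_{m'},y)-l\cdot y]\big)\,dy .$$

Put $p=F(x_m-x_{m'})\in\Lambda_{\rm t}$. The phase is $(p-Fl)\cdot y+O(\epsilon|p|)$, and each $y$ derivative of the error obeys the same estimate.

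Nonzero $l$ stay at a positive distance from $S-S$. Integration by parts shows that their total contribution to the sum is $O(F^{-3})$. The integral for $l=0$ is $O((1+|p|)^{-3})$. For fixed $p$ it converges to $\int\omega(y)e(p\cdot y)\,dy$, uniformly in $m$.

By the Schur test, the matrix of sums is within $o(1)$ in operator norm of the matrix of these limits. The latter has norm at most $d_{\rm t}$ by Parseval's identity, because the $\Lambda_{\rm t}^*$ translates of $\operatorname{supp}\omega$ are disjoint. Hence $\|\mathbf M'\|\le(1+o(1))/\Delta$, and so $\operatorname{ex}(\mathbf M)\to0$. With (5) and $\sum\lambda_i=1$, this proves the lemma. ∎

*Proof of Theorem 2.* Shrink $\Omega_{\rm t}$ homothetically inside itself so that the number of DOF becomes $\rho\Delta$. This preserves $\delta_{\rm t}$. Section III then provides lattice arrays of sizes $n_{\rm t},n_{\rm r}$ with

$$n_{\rm t}/\Delta\to(1+\eta)\max\{\kappa_{\rm t},\rho/\delta_{\rm r}\},$$

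and similarly for $n_{\rm r}$. Let $\mathbf M_0$ be their normalized Gram matrix.

Select $N_{\rm t}$ and $N_{\rm r}$ of these sites uniformly at random, independently at the two ends. Let $\mathsf e_i$ denote the $i$th elementary symmetric function of the eigenvalues. By the Cauchy–Binet formula,

$$\mathbb E\,\mathsf e_i(\mathbf M)=b_i\,\mathsf e_i(\mathbf M_0),\qquad b_i=\prod_{l=0}^{i-1}\frac{(1-l/N_{\rm t})(1-l/N_{\rm r})}{(1-l/n_{\rm t})(1-l/n_{\rm r})}.$$

Let $k=\min\{\lfloor\rho\Delta\rfloor,N_{\rm t},N_{\rm r}\}\sim\rho\Delta$ and $g=b_k^{1/k}$. The factors decrease with $l$, so $b_i\ge g^i$ for $i\le k$. Since

$$\frac1x\int_0^x\log(1-t)\,dt=-1-\log\psi(x),$$

the limit of $g$ tends to $g_{\rm t}g_{\rm r}$ as $\eta\to0$.

With $\theta=N_{\rm t}N_{\rm r}\mathsf{SNR}/k\sim sk$, we obtain

$$\mathbb E\det(\mathbf I+\theta\mathbf M)\ge\sum_{i\le k}(g\theta)^i\mathsf e_i(\mathbf M_0)\ge\prod_{i\le k}\big(1+g\theta\lambda_i(\mathbf M_0)\big).$$

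By Lemma 1, some selection therefore has

$$\sum_i\log(1+\theta\lambda_i)\ge\rho\Delta\log(1+gs)-o(\Delta).$$

Let $k'=\lceil(1+\eta)\rho\Delta\rceil$. By (5) for the shrunken aperture, the terms beyond $k'$ contribute $O(\eta^2)\Delta$. Giving power $\mathsf{SNR}/k'$ to each of the first $k'$ modes achieves the rest of the sum to within $k'\log(k'/k)=O(\eta)\Delta$. Let $\eta\to0$. ∎

## Appendix C

In this appendix the apertures are arbitrary and $\operatorname{ex}(\mathbf M)\to0$. By Theorem 1, such a sequence of placements exists whenever $\rho=1$ and equality holds in (2).

For each cell, let $\mathbf e_{B,\xi}=(e(z_m\cdot\xi))_{x_m\in B}$. Put $\mathcal A=F^2|\Omega_{\rm t}|$ and $\tau=\operatorname{tr}/\mathcal A$. For a bounded Borel set $S$, define the block-diagonal matrix

$$\mathbf E(S)=\frac{\mathcal A}{N_{\rm t}}\bigoplus_B\int_S\mathbf e_{B,\xi}\mathbf e_{B,\xi}^*\,d\xi .$$

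It is positive semidefinite and additive in $S$. With $\mathbf U_t=\operatorname{diag}(e(z_m\cdot t))$,

$$\tau\mathbf E(S)=|S|,\qquad\mathbf E(S+t)=\mathbf U_t\mathbf E(S)\mathbf U_t^*,\qquad\tau\mathbf I\to\kappa_{\rm t}|\Omega_{\rm r}|. \tag{6}$$

**Lemma 3.** *$\tau(\mathbf E(\Omega_{\rm r})-\mathbf I)^+\to0$.*

*Proof.* Let $q$ be the empirical distribution of the $y_n$. Then

$$\mathbf M=\frac1{N_{\rm t}}\int\mathbf h_y\mathbf h_y^*\,dq(y),\qquad \mathbf h_y=\big(e(F\phi(x_m,y))\big)_m .$$

The part of this integral over a compact $S\subset\Omega_{\rm r}$ has trace $q(S)$ and is at most $\mathbf M$. Lemma 2(b) gives

$$q(S)\le F^2(|\Omega_{\rm t}||S|+\eta)/\Delta+\operatorname{ex}(\mathbf M)+\eta^2 .$$

Thus $\limsup q(S)\le|S|/|\Omega_{\rm r}|$. By the portmanteau theorem, $q$ converges weakly to the uniform distribution on $\Omega_{\rm r}$, whose density we call $q_0$.

Now average $\mathbf M$ over two families of unitary conjugations, which cannot increase the excess. First attach an independent random sign to each cell. This deletes the entries between different cells. Then conjugate by $\mathbf U_t$, where $t$ has a smooth, compactly supported density $\chi$. By (4), the result is within $o(1)$ in trace norm of

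$$\frac1{N_{\rm t}}\bigoplus_B\int\mathbf e_{B,\xi}\mathbf e_{B,\xi}^*\,\omega_B(\xi)\,d\xi,\qquad\omega_B(\xi)=\int\chi(\xi-\xi_B(y))\,dq(y).$$

The trace distance from this matrix to $\mathbf E(\Omega_{\rm r})/\Delta$ is at most $\max_B\|\omega_B-q_0\|_1$. That maximum converges to $\|\chi*q_0-q_0\|_1$, which is arbitrarily small for narrow $\chi$. Hence $\operatorname{ex}(\mathbf E(\Omega_{\rm r})/\Delta)\to0$, as claimed. ∎

Write $\mathbf X\approx\mathbf Y$ if the trace norm of $\mathbf X-\mathbf Y$ is $o(\mathcal A)$. This relation survives multiplication by matrices of bounded operator norm. Call $S$ *flat* if $\mathbf E(S)\approx\mathbf P(S)$ for some orthogonal projections $\mathbf P(S)$. Define the open set

$$G=\operatorname{int}\Omega_{\rm r}-\operatorname{int}\Omega_{\rm r}.$$

**Lemma 4.** *For bounded Borel sets, the following hold.*

*(a) Subsets of a translate of $\Omega_{\rm r}$ are flat. Disjoint subsets $S,S'$ of one translate satisfy $\mathbf P(S)\mathbf P(S')\approx0$.*

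*(b) If $S,S'$ are disjoint and flat, and $\overline{S-S'}\subset G$, then $\mathbf P(S)\mathbf P(S')\approx0$.*

*(c) If $\overline{S-S}\subset G$, then $S$ is flat.*

*Proof.* (a) By inner regularity, it suffices to prove flatness for compact $S$. Lemma 3, (6), and monotonicity of eigenvalues give $\tau(\mathbf E(S)-\mathbf I)^+\to0$. By Lemma 2(a) in each cell, the eigenvalues beyond the largest $(|S|+2\eta)\mathcal A$ add up to at most $\eta^2|S|\mathcal A$. The trace is $|S|\mathcal A$, so $\mathbf E(S)$ is within $O(\eta)\mathcal A+o(\mathcal A)$ of a projection. Hence $S$ is flat.

For disjoint $S,S'$, square the relation $\mathbf P(S)+\mathbf P(S')\approx\mathbf P(S\cup S')$ and take traces. This gives $\tau(\mathbf P(S)\mathbf P(S'))\to0$. That quantity is the normalized squared Frobenius norm of the product. Since $\tau\mathbf I$ is bounded, the product is $\approx0$.

(b) By compactness there is an $r>0$ such that each point of $\overline{S-S'}$ is the difference of the centers of two disks of radius $r$ in $\Omega_{\rm r}$. Partition $S$ and $S'$ into finitely many pieces of diameter below $r$. A piece of $S$ and a piece of $S'$ then lie in a common translate of $\Omega_{\rm r}$. Apply (a) and add.

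(c) Partition $S$ in the same way, and let $\mathbf T$ be the sum of the projections of the pieces. By (a), $\mathbf E(S)\approx\mathbf T\approx\mathbf T^2$. Rounding each eigenvalue $x$ of $\mathbf T$ to the nearer of $0$ and $1$ moves it by at most $2|x^2-x|$. So $\mathbf T$ is $\approx$ a projection. ∎

## Appendix D

We prove necessity in Theorem 3, in the setting of Appendix C. Fix a compact, symmetric, strictly convex body $K\subset G$, with associated norm $\|\cdot\|$. Call a set a *clique* if its diameter in this norm is at most $1$.

### A. Two inequalities

Let $\Gamma=\gamma\mathbb Z^2$ and $Q=[0,\gamma)^2$, with $\gamma$ so small that $K+[-\gamma,\gamma]^2\subset G$. Put $\mathbf P_t=\mathbf U_t\mathbf P(Q)\mathbf U_t^*$. Along a subsequence, the limits

$$\nu(t)=\gamma^{-2}\lim\tau(\mathbf P_0\mathbf P_t)\ge0,\qquad t\in\Gamma,$$

all exist. They form a discrete counterpart of the diffraction measure used in [13]. The function $\nu$ is even and $\nu(0)=1$. By Lemma 4(b), it vanishes at the other points of $\Gamma\cap K$.

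If $S$ is a clique, Lemma 4(c) shows that $\sum_{t\in\Gamma\cap S}\mathbf P_t$ is $\approx$ a projection. Multiplying by $\mathbf P_0$ and taking traces gives

$$\sum_{t\in\Gamma\cap S}\nu(t)\le1. \tag{7}$$

Any two projections satisfy $\tau((\mathbf I-\mathbf P)(\mathbf I-\mathbf P'))\ge0$. Let $S,S'$ be compact cliques, and apply this to the projections just obtained for $S-z$ and $S'-z$. Pass to the limit and average over $z\in Q$. The averaging turns $\gamma^2$ times each count of grid points into an area, so

$$\kappa_{\rm t}|\Omega_{\rm r}|\ge|S|+|S'|-\sum_{t\in\Gamma}\nu(t)\,|S\cap(S'+t)|. \tag{8}$$

### B. Choice of cliques

We use the *quadrilateral inequality*: in any norm, the diagonals of a convex quadrilateral are together at least as long as either pair of opposite sides. It follows from the triangle inequality at the crossing of the diagonals.

Fix $u\in\partial K$ and regard its direction as horizontal. Let

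$$V=(K-u/2)\cap(K+u/2),$$

and let $V^+$ and $V^-=-V^+$ be its closed upper and lower halves. The body $V$ is symmetric and strictly convex. Its upper boundary runs along $\partial K-u/2$ from $u/2$ to an apex $o$, and then along $\partial K+u/2$ to $-u/2$.

Both halves are cliques, as in the classical construction of Reuleaux triangles. Indeed, any $p,q\in V^+$ are within distance $1$ of both $\pm u/2$. If these four points form a convex quadrilateral, then $1+\|p-q\|\le2$. Otherwise one of $p,q$ lies in the triangle formed by the other three points, and that triangle has diameter at most $1$.

Apply (8) to $V^+$ and $V^-$. Points $t\in K$ contribute nothing. Consider one of the finitely many $t\in\Gamma\setminus K$ with $|V^+\cap(V^-+t)|>0$. It points upward. Two points of $V$ that differ by $t$ cannot lie in the same half, so

$$W_t:=V\cap(V+t)=V^+\cap(V^-+t).$$

By strict convexity, exactly two chords of $V$ are translates of $[0,t]$, say $[p_t-t,p_t]$ and $[q_t-t,q_t]$. By symmetry each is the negative of the other, so

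$$p_t+q_t=t. \tag{9}$$

The set $A_t=\partial V\cap(V+t)$ is an arc of the upper boundary with endpoints $p_t,q_t$. The lens $W_t$ is bounded by $A_t$ and $t-A_t$. Hence $|W_t|$ is twice the area of the cap between $A_t$ and its chord.

### C. Reduction to a lattice

For each point $z$ of the upper boundary, all $t$ with $z\in A_t$ lie in the clique $z-V^-$. By (7),

$$\sum_{t:\,z\in A_t}\nu(t)\le1 .$$

The arcs are intervals of a path, and an interval matrix is totally unimodular [21]. So the maximum of $\sum\nu(t)|W_t|$ over nonnegative weights obeying these constraints is attained with weights $0$ or $1$. Such weights select a family of pairwise disjoint arcs.

Fix such a family. If one of its arcs contains $o$, let $p$ and $q$ be its endpoints, with $p$ on the side of $u/2$. Otherwise put $p=q=o$. The caps of the family have disjoint interiors, and all lie outside the possibly degenerate quadrilateral with vertices $u/2,p,q,-u/2$. Its diagonals are

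$$v=p+u/2\in\partial K,\qquad w=q-u/2\in\partial K,$$

so its area is $|\det(v,w)|/2$. Therefore $\sum\nu(t)|W_t|\le|V|-|\det(v,w)|$, and (8) becomes

$$\kappa_{\rm t}|\Omega_{\rm r}|\ge|\det(v,w)|. \tag{10}$$

We next check that $\|v\pm w\|\ge1$. By (9), either $v+w=t\notin K$, or $v+w=2o$. In the latter case $\|2o\|\ge2\|o+u/2\|-\|u\|=1$.

For the difference, put $o_\pm=o\pm u/2$. The points $v,o_+,o_-,w$ lie in this order on the upper half of $\partial K$. The quadrilateral inequality for $(0,v,o_+,o_-)$ gives $\|v-o_-\|\ge1$. For $(0,v,o_-,w)$ it gives $\|v-w\|\ge\|v-o_-\|$.

Now let $(m,n)$ be a nonzero integer pair. If $|m|\ne|n|$, then $\|mv+nw\|\ge\big||m|-|n|\big|\ge1$. If $|m|=|n|$, the same bound follows from $\|v\pm w\|\ge1$. So the lattice generated by $v$ and $w$ has no nonzero point in the interior of $K$, and (10) gives $\kappa_{\rm t}|\Omega_{\rm r}|\ge d(K)$.

For convex $\Omega_{\rm r}$, the set $G$ is the interior of $\Omega_{\rm r}-\Omega_{\rm r}$. We may therefore choose $K\supset(1-\eta)(\Omega_{\rm r}-\Omega_{\rm r})$. Letting $\eta\to0$ gives $\kappa_{\rm t}\ge1/\delta_{\rm r}$. Exchanging the two ends preserves the singular values and gives the other inequality in (3). ∎

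## Appendix E

We prove Theorem 4, again in the setting of Appendix C. Let $S$ be a translate of $\Omega_{\rm r}$ lying in the closed disk $\mathcal D$ of radius $R$ about the origin. Since $\kappa_{\rm t}=1$, (6) and Lemma 4(a) give

$$\mathbf P(S+z)\approx\mathbf I\quad\text{for every }z. \tag{11}$$

Let $Z=\mathbb R^2\setminus G$. This set is closed and symmetric, it excludes $0$, and no two interior points of $S$ differ by one of its elements. The next lemma is an analogue for projections of Lebesgue's observation that a covering of the plane by small closed sets has a triple point.

**Lemma 5.** *Some closed disk of radius $R$ contains three points whose pairwise differences lie in $Z$.*

*Proof.* Let $Q$ be the closed disk of radius $\eta$ about $0$, which is flat for small $\eta$, and put $\mathbf P=\mathbf P(Q)$. For $|z|=R+2\eta$, define the compact set

$$S_z=\{\xi\in S+z:\operatorname{dist}(\xi,Z)\le2\eta\}.$$

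The rest of $S+z$ is disjoint from $Q$, and its differences with $Q$ stay at distance at least $\eta$ from $Z$. By (11) and Lemma 4(b),

$$\mathbf P(S_z)\mathbf P\approx\mathbf P. \tag{12}$$

Take points $z_0,\dots,z_n=-z_0$ on the circle $|z|=R+2\eta$, with consecutive distances at most $\eta$. Suppose that $S_{z_i}-S_{z_{i+1}}\subset G$ for every $i$. Let $Y_i=S_{z_0}\cap\dots\cap S_{z_i}$.

Split $Y_i$ into $Y_{i+1}$ and $Y_i\setminus S_{z_{i+1}}$. Applying Lemma 4(a) to the first part and Lemma 4(b) to the second gives

$$\mathbf P(S_{z_{i+1}})\mathbf P(Y_i)\approx\mathbf P(Y_{i+1}).$$

With (12), induction yields $\mathbf P(Y_n)\mathbf P\approx\mathbf P$. But $S+z_0$ and $S-z_0$ are disjoint, so $Y_n$ is empty and $\mathbf P\approx0$. This contradicts $\tau\mathbf P\to|Q|>0$.

Hence, for some $i$, there are $\xi\in S_{z_i}$ and $\xi'\in S_{z_{i+1}}$ with $\xi-\xi'\in Z$. Both are within $2\eta$ of $Z$, and $0,\xi,\xi'$ are within $R+2\eta$ of $z_i$. Let $\eta\to0$ and take a convergent subsequence. ∎

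What remains is plane geometry, so rescale to $R=1$. We must show that $|S|\le3\sqrt3/2$. Let $l_1\le l_2\le l_3\le2$ be the side lengths of the triangle in Lemma 5.

*Case $l_1\le\sqrt2$.* Let $t$ be the shortest side and $W=\mathcal D\cap(\mathcal D+t)$. For almost every $x\in W$, at least one of $x$ and $x-t$ lies in $\mathcal D\setminus S$.

If $l_1\ge1$, then $W$ and $W-t$ have disjoint interiors, so $|\mathcal D\setminus S|\ge|W|\ge\pi/2-1>0.57$. If $l_1<1$, then $|\mathcal D\setminus S|\ge|W|/2\ge\pi/3-\sqrt3/4>0.61$. Both values exceed $\pi-3\sqrt3/2\approx0.544$.

*Case $l_1>\sqrt2$.* Let $t_1,t_2$ be the two shortest sides, directed away from their common vertex. Then

$$0<2\,t_1\cdot t_2=l_1^2+l_2^2-l_3^2\le l_1^2 .$$

For integers $m,n$, it follows that

$$|mt_1+nt_2|^2\ge l_1^2\big(m^2+n^2+\min\{mn,0\}\big).$$

The right side exceeds $4$ unless $(m,n)$ is $(0,0)$, $\pm(1,0)$, $\pm(0,1)$, or $\pm(1,-1)$. So $t_1,t_2$ generate a lattice in which each nonzero vector is either a side of the triangle, up to sign, or longer than the diameter of $\mathcal D$. The translates of $\operatorname{int}S$ by this lattice are therefore disjoint, and $|S|\le|\det(t_1,t_2)|$. This determinant is twice the area of a triangle in the unit disk, hence at most $3\sqrt3/2$.

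The same argument applies to $\Omega_{\rm t}$. Substituting both area bounds into the definition of $\Delta$ gives

$$\Delta\le\frac{27}{64}\Big(\frac{L_{\rm t}L_{\rm r}}{\lambda D}\Big)^2,$$

which is the stated inequality. Regular hexagons give equality here, and they attain (2) by Theorem 2. ∎

## References

[1] P. F. Driessen and G. J. Foschini, "On the capacity formula for multiple input-multiple output wireless channels: A geometric interpretation," *IEEE Trans. Commun.*, vol. 47, 1999.

[2] F. Bøhagen, P. Orten, and G. E. Øien, "Design of optimal high-rank line-of-sight MIMO channels," *IEEE Trans. Wireless Commun.*, vol. 6, 2007.

[3] H. Do, N. Lee, and A. Lozano, "Reconfigurable ULAs for line-of-sight MIMO transmission," arXiv:2004.12039.

[4] H. Do, N. Lee, and A. Lozano, "Rotatable URAs for line-of-sight MIMO transmission," in *IEEE Global Commun. Conf.*

[5] A. Irshad and E. Björnson, "Optimal geometries of dual-polarized arrays for large point-to-point MIMO channels," arXiv:2305.19131.

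[6] H. J. Landau, "Necessary density conditions for sampling and interpolation of certain entire functions," *Acta Math.*, vol. 117, 1967.

[7] A. Pizzo and A. Lozano, "On Landau's eigenvalue theorem for line-of-sight MIMO channels," arXiv:2210.05631.

[8] R. J. Barton, "Capacity of the aperture-constrained AWGN free-space communication channel," arXiv:1702.07657.

[9] D. P. Petersen and D. Middleton, "Sampling and reconstruction of wave-number-limited functions in N-dimensional Euclidean spaces," *Inform. Control*, vol. 5, 1962.

[10] A. Pizzo, A. de Jesus Torres, L. Sanguinetti, and T. L. Marzetta, "Nyquist-sampling and degrees of freedom of electromagnetic fields," arXiv:2109.10040.

[11] H. Do and A. Lozano, "Channel orthogonalization via movable antennas," arXiv:2610.32606.

[12] A. Iosevich, N. Katz, and T. Tao, "The Fuglede spectral conjecture holds for convex planar domains," *Math. Res. Lett.*, vol. 10, 2003.

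[13] N. Lev and M. Matolcsi, "The Fuglede conjecture for convex domains is true in all dimensions," *Acta Math.*, vol. 228, 2022.

[14] X. Huang, "A linear programming characterization of the density–stability trade-off for exponential frames," arXiv:2612.22017.

[15] X. Huang, "Redundancy in exponential sampling on nonspectral sets," arXiv:2612.28816.

[16] A. Cohen, H. Cohn, and M. Viazovska, "The stealthiest particle configurations in 8 and 24 dimensions," arXiv:2609.03121.

[17] OpenAI, "A sharp Fourier certificate for planar circle packing," preprint, github.com/openai/math, 2026.

[18] I. Fáry, "Sur la densité des réseaux de domaines convexes," *Bull. Soc. Math. France*, vol. 78, 1950.

[19] C. A. Rogers, "The closest packing of convex two-dimensional domains," *Acta Math.*, vol. 86, 1951.

[20] R. Kershner, "The number of circles covering a set," *Amer. J. Math.*, vol. 61, 1939.

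[21] A. Schrijver, *Theory of Linear and Integer Programming*. Wiley, 1986, ch. 19.
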